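\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{statement}{Statement}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\vol}{vol}

\title{Space-filling curves with asymptotically minimal dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_d$ be the infimum of the Euclidean dilation
$$
\sup_{t_1<t_2}\frac{|\gamma(t_2)-\gamma(t_1)|^d}{t_2-t_1}
$$
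over all curves $\gamma\colon[0,1]\to\R^d$ that fill a set of unit volume. We
prove that $W_d^{1/d}\sim\sqrt{2d/(\pi e)}$ as $d\to\infty$. More precisely, there
are curves all of whose arcs have, up to a factor $e^{-o(d)}$, the volume of a ball
of the same diameter. Their dilation is smaller by a factor $(2.066\ldots+o(1))^d$
than that of any curve assembled from cubes or boxes.

We also show that the Euclidean ball, and hence every centrally symmetric convex
body, is filled by a curve whose $(1/d)$-H\"older coefficient is $1+o(1)$ times the
diameter. For the maximum norm the comparison with the ball fails by an exponential
factor.
\end{abstract}

\section{Introduction}

A space-filling curve puts the points of a $d$-dimensional region in a linear
order. The order is good if points that are close in time are close in space. The
standard measure of this property, due to C.~Gotsman and
M.~Lindenbaum~\cite{GL96}, is the dilation. If time is measured by the volume
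filled, the dilation is the largest value of $\diam(A)^d/\vol(A)$ over the arcs $A$
of the curve. The basic problem is to find out how small it can be.

In low dimensions only bounds are known. The Sierpi\'nski curve has dilation $4$,
and R.~Niedermeier, K.~Reinhardt and P.~Sanders~\cite{NRS02} conjectured that this
is optimal; see also~\cite{HW10}. E.~Shchepin and E.~Mychka~\cite{SM21} proved the
lower bound $3\frac58$ for curves filling the square. Yu.~Malykhin and
E.~Shchepin~\cite{MS21} searched large classes of fractal curves by computer, and
found curves with dilation less than $17$ for $d=3$ and less than $62$ for $d=4$.
To compare dimensions they normalize a dilation $\WD_2$ to $\WD_2^{1/d}/\sqrt d$.
Their table gives the records $141\%$, $148\%$ and $140\%$ for $d=2,3,4$.

For general $d$, Hilbert curves have dilation at most
$2^d(d+3)^{d/2}$~\cite{GL96}. A.~Bos and H.~Haverkort~\cite{BH15} constructed
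Hilbert curves whose arcs fill a constant part of their bounding boxes. As far as
we know, the curves available in all dimensions are built from boxes or simplices.
A box of unit volume has diameter at least $\sqrt d$, and a simplex is worse, so
such curves cannot go below $100\%$. On the other hand, the isodiametric inequality
only forbids values below $\sqrt{2/(\pi e)}+o(1)\approx48.4\%$.

We close this exponential gap: the isodiametric bound is the correct one. This may
seem unlikely, because two touching balls have twice the diameter of one ball and
only twice the volume, which costs a factor $2^{d-1}$. In our curves consecutive
arcs are porous subsets of almost concentric balls.

The main difficulty is that the exponent $1/d$ is critical. A random covering, or a
passage from one piece of the curve to the next, wastes a part of the time, and any
fixed waste is fatal when it is repeated on infinitely many scales. We remove the
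waste periodically by rounding to an exact lattice structure. On the scales where
this is done the curve is far from optimal. We therefore split the coordinates into
many blocks, and arrange that on each scale at most one block is being rounded.

Several ingredients are classical. The use of orthogonal increments is a geometric
form of the successive refinement of a Gaussian source~\cite{EC91}. Covering by
random copies of a set goes back to C.\,A.~Rogers~\cite{R57,R63}. The tiles
generated by residue systems were studied by C.~Bandt~\cite{B91} and by
J.~Lagarias and Y.~Wang~\cite{LW96}. The blocks are combined by Peano's original
ternary construction~\cite{P1890}.

Our results are asymptotic. They give nothing for $d=2,3,4$, and the optimality of
the Sierpi\'nski curve is not settled here.

The paper is organized as follows. Section~\ref{sec_def} contains the definitions,
and Section~\ref{sec_results} the results. In Section~\ref{sec_most} we construct
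curves that are almost optimal on most scales. In Section~\ref{sec_all} we combine
them into curves that are almost optimal on all scales. Lower bounds are proved in
Section~\ref{sec_low}. We finish with some open questions.

\section{Definitions}
\label{sec_def}

\paragraph{Dilation.}
We write $|x|$ for the Euclidean norm, $B^d$ for the closed unit ball of $\R^d$,
and $v_d$ for its volume. Put $w_d:=v_d^{1/d}$. It is well known that
\begin{equation}
\label{wd}
2\le w_d\sqrt d\le\sqrt{2\pi e}<5,\qquad w_d\sqrt d\to\sqrt{2\pi e}.
\end{equation}
In the notation of~\cite{MS21}, the $\ell_p$-dilation of a curve
$\gamma\colon[0,1]\to\R^d$ is
$$
\WD_p(\gamma):=\sup_{t_1<t_2}\frac{\|\gamma(t_2)-\gamma(t_1)\|_p^d}{t_2-t_1}.
$$
A curve is \textit{space-filling} if its image has non-empty interior, and
\textit{volume-parametrized} if $\vol\gamma(I)=|I|$ for every interval $I$.

\begin{definition}
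The \textit{minimal dilation} in dimension $d$ is
$$
W_d:=\inf\{\WD_2(\gamma)\colon \gamma\colon[0,1]\to\R^d,\ \vol\gamma([0,1])=1\}.
$$
\end{definition}

We will use the following remark. Let $g\ge2$, and suppose that
$\vol\gamma(I)=V|I|$ for all intervals $I=[ug^{-l},(u+1)g^{-l}]\subset[0,1]$,
$l\ge0$. Then this equality holds for all intervals. Indeed, covering $I$ by small
intervals of this form gives ``$\le$''. The same bound for the two complementary
intervals gives ``$\ge$''.

\paragraph{Lattice tiles.}
Let $\Lambda\subset\R^k$ be a lattice and let $s\ge2$ be an integer. A
\textit{digit set} is a set $D\subset\Lambda$ with exactly one point in each of the
$s^k$ classes of $\Lambda/s\Lambda$. Its \textit{tile} is the compact set
$$
T(D):=\Bigl\{\sum_{l\ge1}s^{-l}a_l\colon a_l\in D\Bigr\}.
$$
The sums of the first $l$ terms represent all classes of $s^{-l}\Lambda/\Lambda$.
So the closed set $T(D)+\Lambda$ is dense, that is, $T(D)+\Lambda=\R^k$. In
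particular, $\vol T(D)$ is at least the covolume of $\Lambda$, and by the Baire
theorem $T(D)$ has non-empty interior.

\paragraph{Partial curves.}
A \textit{partial curve} is a map $f\colon E\to\R^d$ defined on a compact set
$E\subset\R$. Suppose that $|f(t)-f(t')|\le M|t-t'|^{1/d}$ on $E$. Extend $f$
linearly to each gap $(a,b)$ of $E$. This preserves the inequality. It is clear for
two points of the same gap. If $t=(1-\theta)a+\theta b$ lies in the gap and $t'$
does not, then by concavity
$$
(1-\theta)|a-t'|^{1/d}+\theta|b-t'|^{1/d}\le|t-t'|^{1/d}.
$$
Apply this first for $t'\in E$, and then for $t'$ in another gap.

\section{Results}
\label{sec_results}

\subsection{The minimal Euclidean dilation.}

The main result of the paper is the following.

\begin{theorem}
\label{th_main}
We have
$$
\frac{2^d}{v_d}\le W_d\le\exp\bigl(O(d^{24/25})\bigr)\,\frac{2^d}{v_d},
$$
and the upper bound is achieved by a volume-parametrized space-filling curve. In
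particular,
$$
\lim_{d\to\infty}\frac{W_d^{1/d}}{\sqrt d}=\sqrt{\frac2{\pi e}}=0.4839\ldots
$$
\end{theorem}

So every arc of this curve has at least $\exp(-O(d^{24/25}))$ times the volume of a
ball of the same diameter. We have not tried to optimize the exponent $24/25$.
Table~\ref{tbl} compares the theorem with the bounds mentioned in the introduction.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{volume-parametrized curves} & \textbf{reference} & $\WD_2^{1/d}/\sqrt d$, $d\to\infty$\\
\hline\hline
Hilbert curves & \cite{GL96} & $\le200\%$\\
\hline
some arc is a box & diagonal of the box & $\ge100\%$\\
\hline
all curves & isodiametric inequality & $\ge48.39\ldots\%$\\
\hline
the curves of this paper & Theorem~\ref{th_main} & $\to48.39\ldots\%$\\
\hline
\end{tabular}
\caption{Normalized $\ell_2$-dilation in high dimension.}\label{tbl}
\end{table}

\subsection{Curves filling a given body.}

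A curve that fills $B^d$ has $(1/d)$-H\"older coefficient at least $2$, since it
passes through two antipodal points. Asymptotically, filling the whole ball costs
no more than that.

\begin{theorem}
\label{th_ball}
There is a surjective curve $\gamma\colon[0,1]\to B^d$ such that
$$
|\gamma(t)-\gamma(t')|\le\bigl(2+O(d^{-1/25})\bigr)\,|t-t'|^{1/d}
\quad\text{for all }t,t'.
$$
\end{theorem}

A centrally symmetric convex body $K$ lies in a ball of the same diameter, and the
nearest point projection onto $K$ does not increase distances. This gives the
following.

\begin{corollary}
Uniformly over all centrally symmetric convex bodies $K\subset\R^d$,
$$
\inf\{\WD_2(\gamma)^{1/d}\colon\gamma([0,1])=K\}=\bigl(1+O(d^{-1/25})\bigr)\diam K.
$$
\end{corollary}

Order the points of $B^d$ by the time of the first visit of the curve from
Theorem~\ref{th_ball}. Then every finite set, listed in this one order, satisfies
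$\sum|x_{i+1}-x_i|^d\le(2+o(1))^d$. For subsets of a cube, with the order allowed
to depend on the set, such sums were studied by B.~Bollob\'as and
A.~Meir~\cite{BM92}. An asymptotically sharp bound in that setting was obtained by
A.~Gordeev~\cite{G26}.

\subsection{The maximum norm.}

Theorem~\ref{th_main} depends on the Euclidean geometry. For the maximum norm the
isodiametric bound is $1$, and it is far from the truth.

\begin{theorem}
\label{th_max}
If $\gamma\colon[0,1]\to\R^d$ fills a set of volume $1$, then
$\WD_\infty(\gamma)\ge\frac13e^{d/72}$.
\end{theorem}

\section{Curves that are almost optimal on most scales}
\label{sec_most}

Fix a number $0<\eps\le1/100$ and an integer $s\ge\eps^{-6}$, and put
$C:=\eps^{-3}$. Call a scale $x>0$ \textit{bad} if $C^{-1}<xs^l<C$ for some
$l\in\Z$. Define
$$
\varphi(x):=\begin{cases}C,&\text{if $x$ is bad},\\ e^{8\eps},&\text{otherwise}.\end{cases}
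$$
Note that $\varphi(sx)=\varphi(x)$. When $s$ is large, most scales are not bad.

\begin{statement}
\label{stm_block}
Suppose that the dimension $k$ satisfies
\begin{equation}
\label{cond}
5\ln s\cdot\ln(ks)\le\eps^2k.
\end{equation}
Then there is a curve $\psi\colon[0,1]\to\R^k$ with image $T$ such that:
\begin{itemize}
\item[(i)] $T\subset(7/\eps)B^k$ and $T+w_k\Z^k=\R^k$; in particular, $\vol T\ge v_k$;
\item[(ii)] for every interval $I$ of positive length, $\psi(I)$ has non-empty
interior and volume $|I|\vol T$;
\item[(iii)] $|\psi(t)-\psi(t')|\le2x\varphi(x)$ whenever $x>0$ and $|t-t'|\le x^k$.
\end{itemize}
\end{statement}

The rest of this section is the proof. Put $\rho_j:=e^{\eps j}$, and let $n$ be the
largest integer with $\rho_n\le\eps^2s/5$. Then $1\le n\le\eps^{-1}\ln s$, and
by~(\ref{cond})
\begin{equation}
\label{param}
\eps^2s/6\le\rho_n\le\eps^2s/5,\qquad (ks)^{5n}\le e^{\eps k}.
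\end{equation}
In particular, $n\le\eps k$ and $\ln(ks)\le k/100$.

We need a simple form of the Chernoff bound.

\begin{lemma}
\label{lem_chernoff}
Let $Z$ be a sum of random variables with values in $[0,G]$. Suppose that they can
be divided into $R$ families, each consisting of independent variables. Then
$$
\Prob(Z>2\,\E Z+Rk^2G)\le Re^{-k^2}.
$$
\end{lemma}

\begin{proof}
Let $Z'$ be the sum over one family. Since $e^y\le1+2y$ on $[0,1]$, we have
$\E e^{Z'/G}\le e^{2\E Z'/G}$. Hence $\Prob(Z'>2\,\E Z'+k^2G)\le e^{-k^2}$. Sum
over the families.
\end{proof}

\subsection{A loop on a sphere}

The first step is a discrete loop whose segments are as round as possible, and
which does not accumulate anywhere.

\begin{lemma}
\label{lem_loop}
There is a sequence $p(i)\in\R^k$, $i\in\Z$, with a period $N$, such that:
\begin{itemize}
\item[(a)] $\rho_n^k\le N\le e^{\eps k}\rho_n^k$, and $|p(i)|=\rho_n$ for all $i$;
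\item[(b)] $|p(i+1)-p(i)|\le1$, and for $0\le j\le n$ we have
$|p(i)-p(i')|\le2\rho_j+1$ whenever $|i-i'|\le\lceil\rho_j^k\rceil$;
\item[(c)] every ball of radius $1$ contains $p(i)$ for at most $e^{\eps k}$
indices $0\le i<N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal E_j:=\R^{k-n+j}\subset\R^k$, and let $e_j$ be the last basis vector
of $\mathcal E_j$. Take an even integer $L$ with
$e^{\eps k}\le L\le2e^{\eps k}$. Put $R:=\lceil\pi n\rho_n\rceil\le ks$ and
$N_j:=(LR)^j$. For $0\le j\le n$ we have
\begin{equation}
\label{Nj}
\rho_j^k\le N_j\le(2ks)^n\rho_j^k.
\end{equation}

We define $N_j$-periodic sequences $p_j$ on the sphere of radius $\rho_j$ in
$\mathcal E_j$. Let $p_0$ be a constant unit vector, and let
$$
p_j(i):=U_j\bigl(\lfloor i/N_{j-1}\rfloor\bigr)
\Bigl(p_{j-1}(i)+\sqrt{\rho_j^2-\rho_{j-1}^2}\;e_j\Bigr).
$$
Here $U_j$ is an $LR$-periodic sequence in $SO(\mathcal E_j)$, chosen below, with
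\begin{equation}
\label{slow}
\|U_j(l+1)-U_j(l)\|\le\pi/R\le1/(n\rho_n).
\end{equation}
As $e_j$ is orthogonal to $\mathcal E_{j-1}$, we get $|p_j(i)|=\rho_j$. Put
$p:=p_n$ and $N:=N_n$. Then (a) follows from~(\ref{param}) and~(\ref{Nj}).

If $|i-i'|\le N_{j-1}$, then~(\ref{slow}) gives
$|p_j(i)-p_j(i')|\le|p_{j-1}(i)-p_{j-1}(i')|+1/n$. Therefore
$$
|p(i)-p(i')|\le|p_j(i)-p_j(i')|+1\quad\text{for }|i-i'|\le N_j.
$$
This proves (b); for its first part take $j=0$.

It remains to choose the $U_j$ so that (c) holds. Put $r_j:=1+(n-j)/k$. Let $F_j$
be the largest number of indices $0\le i<N_j$ such that the points $p_j(i)$ lie in
one ball of radius $r_j$. Thus $F_0=1$, and we have to bound $F_n$.

Suppose that $p_{j-1}$ is fixed. Take independent Haar distributed matrices
$V_l\in SO(\mathcal E_j)$, $l\in\Z/L\Z$. Let $X_l$ be the principal logarithm of
$V_l^{-1}V_{l+1}$; it exists almost surely and $\|X_l\|\le\pi$. Put
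$$
U_j(lR+r):=V_l\exp(rX_l/R),\qquad0\le r<R.
$$
Then~(\ref{slow}) holds. Each of these matrices is Haar distributed, because $V_l$
and $V_l^{-1}V_{l+1}$ are independent. The matrices with a given $r$ and a given
parity of $l$ are independent.

Fix a ball $\Omega$ of radius $r_{j-1}$, and let $Z$ be the number of indices
$0\le i<N_j$ with $p_j(i)\in\Omega$. Each of the $LR$ matrices contributes at most
$F_{j-1}$ to $Z$. Surface area is monotone on convex bodies, so the part of our
sphere inside $\Omega$ has area at most that of a sphere of radius $r_{j-1}$ in
$\mathcal E_j$. Hence
$$
\Prob(p_j(i)\in\Omega)\le(r_{j-1}/\rho_j)^{k-n+j-1}\le e^n\rho_j^{n-k},
$$
and $\E Z\le(2eks^2)^n$ by~(\ref{Nj}).

The ball $(\rho_n+2)B^k$ has a $(1/k)$-net of at most $(ks)^k$ points. Every ball
of radius $r_j$ that meets the sphere lies in a ball of radius $r_{j-1}$ centered
at a point of the net. Apply Lemma~\ref{lem_chernoff}, with $2R$ families, to all
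these balls. Since $2R(ks)^ke^{-k^2}<1$, for some choice of the $V_l$ we have
$$
F_j\le2(2eks^2)^n+2k^3sF_{j-1}.
$$
By induction, $F_n\le2(2eks^2)^n(3k^3s)^n\le(ks)^{5n}\le e^{\eps k}$.
\end{proof}

\subsection{Moving the loop}

From now on we work with the lattice and the set of \textit{steps}
$$
\Lambda:=\eps w_k\Z^k,\qquad\Sigma:=\Lambda\cap4B^k.
$$
A cell of $\Lambda$ has volume $\eps^kv_k$ and, by~(\ref{wd}), diameter at most
$5\eps$. Comparing volumes, we see that
\begin{equation}
\label{count}
|\Sigma|\le(5/\eps)^k,\qquad
|\Lambda\cap(y+B^k)|\ge\Bigl(\frac{1-2.5\eps}{\eps}\Bigr)^k\quad\text{for all }y.
\end{equation}

We move the loop slowly, so that modulo $s\Lambda$ it covers everything, and
nothing too often. The pairs of positions in part (b) below will serve as entrance
and exit gates.

\begin{lemma}
\label{lem_path}
There are points $y_1,\ldots,y_H\in5sB^k$ such that:
\begin{itemize}
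\item[(a)] $|y_{\nu+1}-y_\nu|\le1$ for $1\le\nu<H$;
\item[(b)] for each $\sigma\in\Sigma$ there are indices $\alpha(\sigma)$,
$\omega(\sigma)$ with $y_{\omega(\sigma)}=y_{\alpha(\sigma)}+s\sigma$;
\item[(c)] for each class $\kappa\in\Lambda/s\Lambda$, the number $Z_\kappa$ of
triples $(\nu,i,z)$ with $0\le i<N$, $z\in\kappa$ and $|y_\nu+p(i)-z|\le1$ satisfies
$1\le Z_\kappa\le\frac13e^{3\eps k}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y\in\R^k$ let $X_\kappa(y)$ be the number of pairs $(i,z)$ with $0\le i<N$,
$z\in\kappa$ and $|y+p(i)-z|\le1$. This function is $s\Lambda$-periodic. Its mean
over the fundamental cube $Q:=[0,s\eps w_k)^k$ equals
$$
\mu:=\frac{Nv_k}{\vol Q}=\frac N{(\eps s)^k}\le e^{\eps k}\Bigl(\frac\eps5\Bigr)^k.
$$

Let us bound its maximum. All the points $z$ counted by $X_\kappa(y)$ lie within
distance $2\rho_n$ of $y$. Two of them differ by $s\eps w_ku$ with $u\in\Z^k$, and
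$s\eps w_k|u|\le4\rho_n$. By~(\ref{wd}) and~(\ref{param}),
$\|u\|_1\le|u|^2\le\eps^2k/4$. With $\xi:=\eps/4$, the number of such vectors $u$
is at most
$$
\xi^{-\eps^2k/4}\sum_{u\in\Z^k}\xi^{\|u\|_1}
=\xi^{-\eps^2k/4}\Bigl(\frac{1+\xi}{1-\xi}\Bigr)^k\le e^{\eps k}.
$$
Together with Lemma~\ref{lem_loop}(c) this gives $X_\kappa\le G:=e^{2\eps k}$.

Put $L:=\lceil k^2G/\mu\rceil$. Then $L\mu\le2k^2G$, and $L\ge|\Sigma|$
by~(\ref{count}). Choose a list $\sigma_1,\ldots,\sigma_L$ of steps that contains
all of $\Sigma$. Take independent uniform points $u_1,\ldots,u_{L+1}\in Q$. The
sequence $(y_\nu)$ consists of $L$ rounds. In round $l$ we go from $u_l$ to
$u_l+s\sigma_l$ and back, in $8s$ moves of equal length. Then we go to $u_{l+1}$,
changing one coordinate at a time, in $s$ equal moves for each coordinate. A round
consists of the starting points of its $R:=8s+ks\le2ks$ moves. Properties (a) and
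(b) hold, and $|y_\nu|\le\diam Q+4s\le5s$.

A convex combination of two independent uniform points of an interval has at most
twice the uniform density. So each $y_\nu$, taken modulo $s\Lambda$, has at most
twice the uniform density. For $Z_\kappa=\sum_\nu X_\kappa(y_\nu)$ we obtain
$\E Z_\kappa\le2RL\mu\le4Rk^2G$. The points with a given position in the round and
a given parity of $l$ are independent. By Lemma~\ref{lem_chernoff}, with
probability at least $1-2Re^{-k^2}$,
$$
Z_\kappa\le10Rk^2G\le20k^3sG\le\tfrac13e^{3\eps k}.
$$
On the other hand, $\Prob(X_\kappa(u_l)\ge1)\ge\mu/G$, so that
$\Prob(Z_\kappa=0)\le(1-\mu/G)^L\le e^{-k^2}$. There are $s^k$ classes, and
$s^k(2R+1)e^{-k^2}<1$. Hence (c) holds with positive probability.
\end{proof}

\subsection{Rounding to a digit set}

The moving loop covers $\R^k/s\Lambda$ with some overlap. We now remove the overlap
exactly. A \textit{slot} is a triple $(\nu,c,i)$ with $1\le\nu\le H$,
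$c\in\{1,2,3\}$ and $0\le i<N$. Its \textit{center} is $y_\nu+p(i)$. Put
$$
q:=\bigl\lceil(e^{-6\eps}/\eps)^k\bigr\rceil.
$$

\begin{lemma}
\label{lem_digits}
There is a digit set $D\subset\Lambda\cap6sB^k$ and a partition of $D$ into
\emph{groups}, one for each slot, such that each group has at least $q$ points, all
within distance $1$ of the center of its slot.
\end{lemma}

\begin{proof}
Consider a bipartite multigraph on the slots and the classes of
$\Lambda/s\Lambda$. Each point $z\in\Lambda$ within distance $1$ of the center of a
slot gives an edge between this slot and the class of $z$. By
Lemma~\ref{lem_path}(c), each class has degree between $1$ and $e^{3\eps k}$.
By~(\ref{count}), each slot has degree at least
$(e^{-2.6\eps}/\eps)^k\ge qe^{3\eps k}$. Hence any $a$ slots have at least $qa$
neighbours.

By Hall's theorem we can assign $q$ adjacent classes to each slot, using no class
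twice. Assign each remaining class to any adjacent slot. Finally, represent each
class by a point $z$ that gives an edge between the class and its slot. Then
$|z|\le5s+\rho_n+1\le6s$.
\end{proof}

Let $g:=s^k=|D|$. For each pair $\sigma,\sigma'\in\Sigma$ we define an enumeration
$a^{\sigma,\sigma'}_0,\ldots,a^{\sigma,\sigma'}_{g-1}$ of the set $D$.

Walk along the indices $\nu$ from $\alpha(\sigma)$ down to $1$, then up to $H$, and
then down to $\omega(\sigma')$. Each index is visited at least once and at most
three times. Add repetitions in place, so that each index is visited exactly three
times. At the $c$-th visit of $\nu$, list the groups of the slots
$(\nu,c,0),\ldots,(\nu,c,N-1)$ in this order.

A \textit{chain} is a sequence $z_0,\ldots,z_{M-1}\in\Lambda$ with
$\sigma_l:=z_l-z_{l-1}\in\Sigma$ for $1\le l<M$. Put $\sigma_0=\sigma_M=0$. The
\textit{subdivision} of the chain is the sequence
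$$
z'_{lg+u}:=sz_l+a_u^{\sigma_l,\sigma_{l+1}},\qquad0\le l<M,\quad0\le u<g.
$$

\begin{lemma}
\label{lem_chain}
The subdivision of a chain is a chain. For $0\le j\le n$ it satisfies
$$
|z'_u-z'_{u'}|\le2\rho_j+4\quad\text{whenever }|u-u'|\le q\lceil\rho_j^k\rceil.
$$
\end{lemma}

\begin{proof}
The subdivision consists of consecutive translated groups. Number them
$i=0,1,\ldots$ through the whole sequence. The group number $i$ lies within
distance $1$ of the point $Y(\lfloor i/N\rfloor)+p(i)$. Here $Y$ is the sequence of
the points $sz_l+y_\nu$, where for each $l$ the index $\nu$ follows the
corresponding walk. Within one walk, consecutive terms of $Y$ differ by at most
$1$. Between two walks they coincide, since
$$
sz_l+y_{\omega(\sigma_{l+1})}=sz_l+s\sigma_{l+1}+y_{\alpha(\sigma_{l+1})}
=sz_{l+1}+y_{\alpha(\sigma_{l+1})}.
$$
So, if $z'_u$ and $z'_{u'}$ lie in groups number $i$ and $i'$ with $|i-i'|\le N$,
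then $|z'_u-z'_{u'}|\le3+|p(i)-p(i')|$.

If $|u-u'|=1$, then $|i-i'|\le1$. If $|u-u'|\le q\lceil\rho_j^k\rceil$, then
$|i-i'|\le\lceil\rho_j^k\rceil\le N$, because each group has at least $q$ terms.
Both claims now follow from Lemma~\ref{lem_loop}(b).
\end{proof}

\subsection{Proof of Statement~\ref{stm_block}}

Let $z^{(0)}$ be the chain with the single term $0$, and let $z^{(l+1)}$ be the
subdivision of $z^{(l)}$. For $0\le t<1$ put
$$
\gamma_l(t):=s^{-l}z^{(l)}_{\lfloor tg^l\rfloor}.
$$
As $D\subset6sB^k$, we have $|\gamma_{l+1}-\gamma_l|\le6s^{-l}$. So $\gamma_l$
converges uniformly to a map $\gamma$, and $|\gamma-\gamma_l|\le7s^{-l}$. In
particular, $|\gamma|\le7$. We will show that $\psi:=\gamma/\eps$ is the required
curve.

Let $|t-t'|\le x^k$. Choose $l\in\Z$ with $\eps/7<xs^l\le\eps s/7$, and put
$y:=\eps e^{6\eps}xs^l$. Then $y\le\eps^2s/6\le\rho_n$. Let $j\ge0$ be the least
index with $\rho_j\ge y$; thus $j\le n$ and $\rho_j\le e^\eps y+1$. We claim that
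$$
|\gamma(t)-\gamma(t')|\le s^{-l}(2\rho_j+18).
$$
For $l\le0$ this follows from $|\gamma|\le7$. For $l\ge1$ we have
$|t-t'|g^l\le(xs^l)^k\le q\lceil\rho_j^k\rceil$. The last number is an integer, so
it also bounds the difference of $\lfloor tg^l\rfloor$ and $\lfloor t'g^l\rfloor$.
The claim follows from Lemma~\ref{lem_chain} and $|\gamma-\gamma_l|\le7s^{-l}$.
Therefore
$$
|\psi(t)-\psi(t')|\le\eps^{-1}s^{-l}(2e^\eps y+20)
=2x\Bigl(e^{7\eps}+\frac{10}{\eps xs^l}\Bigr).
$$
The expression in brackets is always at most $e^{7\eps}+70\eps^{-2}\le C$. If $x$
is not bad, then $xs^l>\eps/7>C^{-1}$ implies $xs^l\ge C$, and the expression is at
most $e^{7\eps}+10\eps^2\le e^{8\eps}$. So $\psi$ extends continuously to $[0,1]$,
and (iii) holds.

Each of our enumerations lists all of $D$. Hence, for $l'>l$, the values of
$\gamma_{l'}$ on $[ug^{-l},(u+1)g^{-l})$ are exactly the points
$$
s^{-l}\Bigl(z^{(l)}_u+\sum_{j=1}^{l'-l}s^{-j}a_j\Bigr),\qquad a_j\in D.
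$$
Passing to the limit, we see that $\gamma$ maps $[ug^{-l},(u+1)g^{-l}]$ onto
$s^{-l}(z^{(l)}_u+T(D))$. Thus $T=T(D)/\eps$. Now (i) and (ii) follow from the
properties of tiles and the remark on volumes in Section~\ref{sec_def}.\qed

\section{Curves that are almost optimal on all scales}
\label{sec_all}

It suffices to prove the upper bounds of Theorems~\ref{th_main} and~\ref{th_ball}
for large $d$. Put
$$
\eps:=1/\lfloor d^{1/25}\rfloor,\qquad m:=\eps^{-7},\qquad b:=C^2=\eps^{-6},
\qquad s:=b^m.
$$
Split the coordinates $1,\ldots,d$ into $m$ blocks according to their residues
modulo $m$. We get $\R^d=\R^{d_1}\times\cdots\times\R^{d_m}$, where $|d_i-d/m|<1$
and $d_i\ge\eps^{-18}$. Since $\ln s=6\eps^{-7}\ln(1/\eps)$,
condition~(\ref{cond}) holds for each $k=d_i$. Let $\psi_i$ be the curve in
$\R^{d_i}$ given by Statement~\ref{stm_block}, and let $T_i$ be its image.

\subsection{Products}

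\begin{lemma}
\label{lem_peano}
There is a surjective curve $h=(h_1,\ldots,h_m)\colon[0,1]\to[0,1]^m$ that maps
each interval $[u3^{-l},(u+1)3^{-l}]$ onto a coordinate box of volume $3^{-l}$, and
satisfies
$$
|h_i(t)-h_i(t')|\le54\,|t-t'|^{d_i/d},\qquad i=1,\ldots,m.
$$
\end{lemma}

\begin{proof}
We follow Peano. Suppose that a box is to be traversed from a vertex to the
opposite vertex. Cut it across one axis into three equal boxes. These can be
traversed one after another, each from a vertex to the opposite vertex, along a
zigzag. Start with $[0,1]^m$. At stage $l=1,2,\ldots$ cut all boxes across the axis
$i$, where $i$ is the block that contains the coordinate congruent to $l$ modulo
$d$. In the limit we get a curve $h$ that maps the ternary intervals of length
$3^{-l}$ onto the boxes of stage $l$.

In the first $l$ stages the axis $i$ is used at least $ld_i/d-2$ times. If
$3^{-l-1}<|t-t'|\le3^{-l}$, then $h(t)$ and $h(t')$ lie in the same box or in two
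touching boxes of stage $l$. Hence
$|h_i(t)-h_i(t')|\le18\cdot3^{-ld_i/d}\le54|t-t'|^{d_i/d}$.
\end{proof}

The next lemma disposes of the bad scales.

\begin{lemma}
\label{lem_product}
Let $\lambda>0$, and let $f_i\colon E_i\to\R^{d_i}$, $E_i\subset[0,1]$, be partial
curves such that
$$
|f_i(u)-f_i(u')|\le2\lambda x\,\varphi(\lambda x/b^i)
\quad\text{whenever }x>0,\ |u-u'|\le x^{d_i}.
$$
Then the partial curve
$$
\Phi(t):=m^{-1/2}\bigl(f_1(h_1(t)),\ldots,f_m(h_m(t))\bigr),
\qquad t\in h^{-1}(E_1\times\cdots\times E_m),
$$
has image $m^{-1/2}\prod_if_i(E_i)$ and satisfies
$|\Phi(t)-\Phi(t')|\le2\lambda e^{9\eps}|t-t'|^{1/d}$.
\end{lemma}

\begin{proof}
The image is as stated because $h$ is surjective. Put
$x:=e^{\eps/2}|t-t'|^{1/d}$. As $e^{\eps d_i/2}\ge54$, we have
$|h_i(t)-h_i(t')|\le x^{d_i}$ for all $i$.

The scale $\lambda x/b^i$ is bad if $\lambda xb^{ml-i}\in(C^{-1},C)$ for some
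$l\in\Z$. This interval contains at most one term of a geometric progression with
ratio $b=C^2$. So $\lambda x/b^i$ is bad for at most one $i\in\{1,\ldots,m\}$. As
$C^2/m=\eps$, we obtain
$$
|\Phi(t)-\Phi(t')|^2\le4\lambda^2x^2\,\frac{me^{16\eps}+C^2}{m}
\le4\lambda^2x^2e^{17\eps}.\qedhere
$$
\end{proof}

We also need to know that a product of balls is almost as good as a ball. Put
$$
\Pi:=m^{-1/2}\bigl(B^{d_1}\times\cdots\times B^{d_m}\bigr).
$$

\begin{lemma}
\label{lem_Pi}
We have $\vol\Pi\ge\frac12e^{-\eps d}v_d$. The ball $B^d$ is covered by $d^2$
rotated copies of $e^{2\eps}\Pi$.
\end{lemma}

\begin{proof}
Let $\theta$ be uniform on the unit sphere of $\R^d$. The squared norm of its
$i$-th block has mean $d_i/d\le e^\eps/m$ and variance at most $2d_i/d^2$. By
Chebyshev's inequality,
$$
\Prob(\theta\notin e^\eps\Pi)\le\sum_i\frac{2d_i}{d^2}\cdot\frac{m^2}{\eps^2}
=\frac{2m^2}{d\eps^2}\le\frac12.
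$$
So for each $y\in B^d$ and a Haar distributed rotation $U$ we have
$Uy\in e^\eps\Pi$ with probability at least $1/2$. Integration over $y$ gives the
first claim.

The ball $B^d$ has an $(\eps/\sqrt m)$-net of at most
$(3\sqrt m/\eps)^d<2^{d^2}$ points. With positive probability, $d^2$ independently
rotated copies of $e^\eps\Pi$ cover this net. The corresponding copies of
$e^{2\eps}\Pi$ then cover $B^d$.
\end{proof}

\subsection{The upper bound in Theorem~\ref{th_main}}

Put $f_i(u):=b^i\psi_i(u/b^{id_i})$ for $u\in[0,1]$. By
Statement~\ref{stm_block}(iii), these curves satisfy the hypothesis of
Lemma~\ref{lem_product} with $\lambda=1$. We get a curve $\Phi\colon[0,1]\to\R^d$
with $\WD_2(\Phi)\le(2e^{9\eps})^d$.

By Statement~\ref{stm_block}(ii), $\vol f_i(I)=|I|\vol T_i$ for each interval $I$.
If $I$ is a ternary interval, then $h(I)=I_1\times\cdots\times I_m$ with
$\prod|I_i|=|I|$. So $\Phi(I)=m^{-1/2}\prod f_i(I_i)$ has non-empty interior and
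volume $V|I|$, where
$$
V:=m^{-d/2}\prod_i\vol T_i\ge m^{-d/2}\prod_iv_{d_i}=\vol\Pi\ge\tfrac12e^{-\eps d}v_d.
$$
Hence $V^{-1/d}\Phi$ is a volume-parametrized space-filling curve, and its dilation
is at most
$$
2e^{10\eps d}\,\frac{2^d}{v_d}=\exp\bigl(O(d^{24/25})\bigr)\,\frac{2^d}{v_d}.
\eqno\qed
$$

\subsection{Proof of Theorem~\ref{th_ball}}

We first fill a ball in each block. Here we may waste some time, because this
happens on finitely many scales only. We use the following result.

\begin{theoremA}[Rogers~\cite{R63}]
There is an absolute constant $c$ such that, for $k\ge9$ and $R>1$, a ball of
radius $R$ in $\R^k$ can be covered by at most $ck^{5/2}R^k$ balls of radius $1$.
\end{theoremA}

\begin{lemma}
\label{lem_ball}
Let $k$ be one of the numbers $d_i$, and let $s^{-2}\le x_0\le s^{-1}$. There is a
partial curve $f\colon E\to\R^k$ with $E\subset[0,e^{5\eps k}]$ and
$f(E)\supset B^k$, such that
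$$
|f(u)-f(u')|\le2x\,\varphi(x/x_0)\quad\text{whenever }x>0,\ |u-u'|\le x^k.
$$
\end{lemma}

\begin{proof}
Let $\psi$ and $T$ be as in Statement~\ref{stm_block}. The sets $z+x_0T$ with
$z\in x_0w_k\Z^k$ cover $\R^k$. Let $\mathcal Z$ be the set of those $z$ for which
$z+x_0T$ meets $B^k$. Then $|z|\le1+7x_0/\eps\le1+\eps$ on $\mathcal Z$. Comparing
volumes as in~(\ref{count}), we get $|\mathcal Z|\le(e^{2\eps}/x_0)^k$.

Put $r_j:=e^{\eps(1-j)}$, and let $J$ be the largest index with $r_J\ge x_0$. Then
$J\le3\eps^{-1}\ln s$, and $k^{3J}\le e^{2\eps k}$ by~(\ref{cond}). By Theorem~A, a
ball of radius $r_j$ is covered by at most $k^3e^{\eps k}$ balls of radius
$r_{j+1}$. So there are nested partitions
$\mathcal P_0=\{\mathcal Z\},\mathcal P_1,\ldots,\mathcal P_J$ of $\mathcal Z$ such
that each part of $\mathcal P_j$ lies in a ball of radius $r_j$, and
$|\mathcal P_j|\le e^{\eps(j+2)k}$. The \textit{level} of two points of
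$\mathcal Z$ is the largest $j$ such that they lie in the same part of
$\mathcal P_j$.

Enumerate $\mathcal Z$ so that every part consists of consecutive points. Give each
$z$, in this order, a closed time interval of length $x_0^k$. On this interval let
$f$ be the curve $z+x_0\psi$, with the time rescaled linearly. Between two
consecutive points of level $j$ leave a gap of length $r_j^k$. Clearly
$f(E)\supset B^k$.

The intervals have total length at most $e^{2\eps k}$. The gaps of level $J$ have
total length at most $|\mathcal Z|r_J^k\le e^{3\eps k}$. The gaps of a given level
$j<J$ have total length at most $|\mathcal P_{j+1}|r_j^k\le e^{4\eps k}$. So
everything fits into time $(J+2)e^{4\eps k}\le e^{5\eps k}$.

Let $|u-u'|\le x^k$. If $u$ and $u'$ lie in one interval, we apply
Statement~\ref{stm_block}(iii). Otherwise they belong to two points of some level
$j$, and there is a gap of level $j$ between them. Then $x\ge r_j\ge x_0$, and
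$$
|f(u)-f(u')|\le2r_j+\frac{14x_0}\eps\le2x\Bigl(1+\frac{7x_0}{\eps x}\Bigr).
$$
If $x<Cx_0$, then $x/x_0$ is bad, and the expression in brackets is at most
$1+7/\eps\le C$. If $x\ge Cx_0$, it is at most $1+7\eps^2\le e^{8\eps}$.
\end{proof}

Now we can prove the theorem. Apply Lemma~\ref{lem_ball} in the $i$-th block with
$x_0=b^is^{-2}$, and compress the time by the factor $e^{5\eps d_i}$. As
$\varphi(sx)=\varphi(x)$, the resulting partial curves satisfy the hypothesis of
Lemma~\ref{lem_product} with $\lambda=e^{5\eps}$. We get a partial curve $\Phi$,
defined on a subset of $[0,1]$, whose image contains $\Pi$ and whose
$(1/d)$-H\"older coefficient is at most $2e^{14\eps}$.

By Lemma~\ref{lem_Pi}, the images of $d^2$ rotated copies of $e^{2\eps}\Phi$ cover
$B^d$. Compose these copies with the nearest point projection onto $B^d$, and run
them on the time intervals $[2l,2l+1]$, $0\le l<d^2$. Two points of different
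copies are at least $1$ apart in time and at most $2$ apart in space. So we obtain
a partial curve onto $B^d$ with H\"older coefficient at most $2e^{16\eps}$. Extend
it linearly to the gaps; the values stay in $B^d$. Finally, rescale its time
interval, which has length at most $2d^2$, to $[0,1]$. The H\"older coefficient
becomes at most
$$
2e^{16\eps}(2d^2)^{1/d}=2+O(d^{-1/25}).\eqno\qed
$$

\section{Lower bounds}
\label{sec_low}

\subsection{The lower bound in Theorem~\ref{th_main}}

Let $A=\gamma([0,1])$ have volume $1$. Then $\WD_2(\gamma)\ge(\diam A)^d$. The
isodiametric inequality gives $1\le v_d(\diam A/2)^d$. Hence $W_d\ge2^d/v_d$. The
two bounds on $W_d$ together with~(\ref{wd}) give the limit stated in the
theorem.\qed

\subsection{Proof of Theorem~\ref{th_max}}

We may assume that $\WD_\infty(\gamma)$ is finite. Rescale the curve so that
$\WD_\infty(\gamma)=1$. We have to show that its image $A$ then has volume at most
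$3e^{-d/72}$.

After a translation, $A\subset[0,1]^d$. Divide the time into
$N=\lceil(3/2)^d\rceil$ equal intervals. Each of the $N$ arcs lies in a coordinate
cube of side $2/3$, and we may take this cube inside $[0,1]^d$. Then each side of
the small cube contains the interval $[1/3,2/3]$.

Let $M$ be the set of points of $[0,1]^d$ that have at least $5d/12$ coordinates in
$[1/3,2/3]$. A coordinate of a uniform point of $[0,1]^d$ falls into this interval
with probability $1/3$. For a uniform point of a small cube the probability is
$1/2$. By Hoeffding's inequality, $\vol M\le e^{-d/72}$, and the complement of $M$
occupies a fraction at most $e^{-d/72}$ of each small cube. Therefore
$$
\vol A\le e^{-d/72}\bigl(1+N(2/3)^d\bigr)\le3e^{-d/72}.\eqno\qed
$$

\section{Further work}

\paragraph{The second-order term.}
Theorem~\ref{th_main} shows that $W_dv_d/2^d$ is subexponential. Is it polynomial
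in $d$, like the density in Rogers' covering theorem? Our method cannot show this.
The block that is being rounded costs a factor exponential in $d/m$, and the other
blocks together cost a factor exponential in $m$.

\paragraph{Other metrics.}
For which $p$ is the isodiametric bound on the $\ell_p$-dilation sharp up to a
factor $e^{o(d)}$? It is sharp for $p=2$, and by Theorem~\ref{th_max} it is not for
$p=\infty$. It would also be interesting to find the correct exponential rate for
the maximum norm.

\paragraph{Low dimensions.}
Our construction needs a very large $d$. Still, it suggests that a computer search
in the manner of~\cite{MS21} should include lattice tiles other than the cube, each
with several orders of traversal. Whether $W_2=4$ remains open.

\end{document}
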